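\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\U}{{\rm U}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSb}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Uc}{\mathcal U}
\newcommand{\cR}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sh}{{\rm sh}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
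\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf The $q$-immanants for all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the $q$-immanants of Jing, Liu and Molev from $\U_q(\gl_n)$ to the
orthogonal and symplectic quantum groups. The new central elements are $q$-traces
of products of fractional-linear factors with an idempotent. Their Harish-Chandra
images are given by the Weyl character formula with powers replaced by factorial
powers. For $\gl_n$ the construction adds a second parameter to the known family.
In types $B$, $C$ and $D$ we also give a trace formula for $q$-analogues of the
Okounkov--Olshanski interpolation elements, and prove that the type $A$ formula
with linear factors cannot produce all of them.
\end{abstract}

\section{Introduction}

Okounkov's quantum immanants \cite{o:qi} are central elements of $\U(\gl_n)$ which
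have both a product formula and explicitly known eigenvalues. Jing, Liu and Molev
\cite{jlm} found their counterparts in $\U_q(\gl_n)$:
\begin{equation}\label{jlm}
\tr_q\,(L_{\ol 1}+zq^{-2c_1(\Uc)})\dots(L_{\ol m}+zq^{-2c_m(\Uc)})\,\Ec_\Uc .
\end{equation}
Here $L$ is the generator matrix satisfying the reflection equation, and $\Ec_\Uc$
is the Hecke algebra idempotent of a standard tableau $\Uc$ with contents
$c_k(\Uc)$. Their main theorem \cite[Thm~3.2]{jlm} says that \eqref{jlm} is
central, depends only on the shape of $\Uc$, and has a factorial Schur polynomial
as its Harish-Chandra image. Li, Liu and Zhang \cite{llz} extended this theorem to
$\U_q(\gl_{M|N})$. The accompanying Capelli identities were proved for all
skew-invertible Hecke symmetries in \cite{z} and \cite{gsz}. All this work
concerns $R$-matrices of Hecke type.

For $\U(\oa_N)$ and $\U(\spa_N)$, Okounkov and Olshanski \cite{oo} defined central
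elements with the same vanishing property as the quantum immanants. Formulas for
rows and columns appear in \cite{mn} and \cite{imr}, and Nazarov \cite{n:ce}
constructed another family for arbitrary diagrams. In the quantum case one has the
central elements of Drinfeld \cite{d} and Reshetikhin \cite{r}, which correspond
to $z=0$ in \eqref{jlm}, and the $q$-traces of powers of $L$, whose eigenvalues
were studied in \cite{gzb}, \cite{b}, \cite{drv:t} and \cite{dz}. We know of no
earlier version of \cite[Thm~3.2]{jlm} for $\U_q(\oa_N)$ or $\U_q(\spa_N)$.

Here we prove such a theorem for all classical types at once. We replace
\eqref{jlm} by
\[
\tr_q\,\frac{Y_1+z}{1+wY_1}\cdots\frac{Y_m+z}{1+wY_m}\,\Ec ,
\]
where the $Y_k$ are the affine Jucys--Murphy matrices built from $L$, and $\Ec$
projects onto any irreducible summand of the $m$-th tensor power of the vector
representation. The parameters are independent for $\gl_n$, and $w=z$ in the other
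types. This element is central and depends only on the highest weight of the
summand. Its Harish-Chandra image is a ratio of two alternants of factorial powers
(Theorem~\ref{thm:main}). The theorem of \cite{jlm} is the case of $\gl_n$ with
$w=0$ (Corollary~\ref{cor:main}).

Two ingredients of the proof are known. For $w=z$ the product under the trace
belongs to the center of the affine Birman--Murakami--Wenzl algebra, as described
in \cite{io} and \cite{drv:c} following Nazarov \cite{n:yo}. Writing the eigenvalue
of a partial $q$-trace as a sum over weights is the method of \cite{gzb} and
\cite{b}. The new step is the evaluation of this sum. It rests on the fact that the
Weyl denominator is itself an alternant of the factorial powers.

For a special value of $z$, the elements \eqref{jlm} also have a vanishing
property. In types $B$, $C$ and $D$ we obtain this property from a second family
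$\TT_\mu(z)$, given by $q$-traces of divided differences. It is polynomial in $z$
and joins the Drinfeld--Reshetikhin elements to $q$-analogues of the
Okounkov--Olshanski elements (Theorem~\ref{thm:int}). The proof combines the sums
over chains of Molev and Sagan \cite{ms} with the duality behind the binomial
formulas of \cite{oo} and \cite{o:bc}.

Thus in types $B$, $C$ and $D$ the first family is factorized but rational in $z$,
while the second is polynomial but not factorized. One would prefer to write the
interpolation elements in the form \eqref{jlm}. We show that this is impossible in
general, even with arbitrary shifts and a tableau of arbitrary shape
(Proposition~\ref{prop:nogo}). The last section gives the version of the main
theorem for $\U(\oa_N)$ and $\U(\spa_N)$. We do not obtain Capelli identities in
these types, and we do not treat superalgebras or exceptional types.

\section{Notation and definitions}\label{sec:nd}

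Let $\g$ be one of $\gl_n$, $\oa_{2n+1}$, $\spa_{2n}$, $\oa_{2n}$, referred to as
types $A$, $B$, $C$, $D$, with $n\geqslant2$ in type $D$. Weights are written in
the usual basis $\ve_1,\dots,\ve_n$, which we take to be orthonormal. Then
\[
\rho=(h,h-1,\dots,h-n+1),\qquad h=\tfrac{n-1}2,\quad n-\tfrac12,\quad n,\quad n-1,
\]
in the four respective types. Put $C(\la)=(\la,\la+2\rho)$ and
$\ka=C(\ve_1)=2h+1$. The Weyl group is denoted by $W$.

Fix $q\in\CC^\times$, not a root of unity, together with a fourth root of $q$, and
set $[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $\U_q(\g)$ be the Drinfeld--Jimbo algebra
with Cartan generators $K_\beta$ indexed by the weight lattice, where $K_\beta$
acts on vectors of weight $\la$ by $q^{(\beta,\la)}$. The irreducible module
$V_\mu$ with dominant integral highest weight $\mu$ has the character
\begin{equation}\label{weyl}
\chi_\mu(x)=\sum_\beta m_\mu(\beta)\,x^\beta
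=\frac1{\Delta(x)}\sum_{\si\in W}\sgn\si\cdot x^{\si(\mu+\rho)},
\qquad \Delta(x)=\sum_{\si\in W}\sgn\si\cdot x^{\si\rho}.
\end{equation}
For $l=(l_1,\dots,l_n)$, the substitution $x=q^{2l}$ means $x_i^{1/2}=q^{l_i}$.
The vector representation $V=V_{\ve_1}$ has the weights $\ve_i$ in type $A$, the
weights $\pm\ve_i$ in types $C$ and $D$, and $\pm\ve_i$ and $0$ in type $B$. The
module $V_\la\ot V$ is multiplicity-free, and $\nu-\la$ is a weight of $V$ for each
of its summands $V_\nu$. Hence $V_\la\ot V^{\ot m}$ splits canonically into
irreducible summands labelled by \emph{chains} of highest weights
$\la=\nu^{(0)},\nu^{(1)},\dots,\nu^{(m)}$.

We use three standard facts; see \cite{d}, \cite{r}, \cite{j} and \cite{lr}.

\begin{enumerate}
\item[(a)] An element of $\U_q(\g)$ which annihilates every $V_\la$ is zero. So an
element acting by a scalar in every $V_\la$ is central. It is determined by its
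\emph{Harish-Chandra image}, the function of $x$ which takes this scalar value at
$x=q^{2(\la+\rho)}$.

\item[(b)] Let $\cR_{M,M'}:M\ot M'\to M'\ot M$ be the braiding. There is a matrix
$L\in\U_q(\g)\ot\End V$ acting in every $M\ot V$ as $\cR_{V,M}\cR_{M,V}$. Its
eigenvalue on $V_\nu\subset V_\la\ot V$ is $q^{C(\nu)-C(\la)-\ka}$.

\item[(c)] Set $\tr_qX=\tr\,K_{2\rho}X$. We choose the coproduct so that the
$q$-trace over the last tensor factor takes intertwiners to intertwiners. The
$q$-dimension of $V_\la$ equals $\Delta(q^{2(\la+\rho)})/\Delta(q^{2\rho})$ and is
nonzero.
\end{enumerate}

For $\gl_n$ these are the matrix $L=L^+(L^-)^{-1}$ and the $q$-trace of \cite{jlm},
except that our $q$-trace over $V$ is $q^{n-1}$ times theirs.

We work in $\U_q(\g)\ot\End V^{\ot m}$, where $\tr_q$ is taken over all $m$ copies
of $V$ unless stated otherwise. Let $L_1$ be $L$ placed in the first copy, and let
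$\cR_i$ be $\cR_{V,V}$ placed in the copies $i$ and $i+1$. Starting from
$L_{\ol1}=L_1$, $Y_1=q^\ka L_1$ and $J_1=q^\ka$, define
\[
L_{\ol{k+1}}=\cR_kL_{\ol k}\cR_k^{-1},\qquad
Y_{k+1}=\cR_kY_k\cR_k,\qquad J_{k+1}=\cR_kJ_k\cR_k .
\]
Then $Y_k=L_{\ol k}J_k$, and $J_k$ is the image of $Y_k$ in the trivial
representation of $\U_q(\g)$. By the braid relations, $L_{\ol k}$ and $Y_k$ commute
with $\cR_i$ for $i\ne k-1,k$. In particular, they commute with $J_i$ for $i<k$.
In $V_\la\ot V^{\ot m}$ the matrix $q^{-\ka}Y_k$ acts as the double braiding of
$V_\la\ot V^{\ot(k-1)}$ with the $k$-th copy of $V$. Therefore, on the summand
labelled by a chain,
\begin{equation}\label{yeig}
Y_k=q^{C(\nu^{(k)})-C(\nu^{(k-1)})}.
\end{equation}

All Young diagrams below have at most $n$ rows. For a standard tableau $\Uc$ of
shape $\mu\vdash m$, let $\mu^{(k)}$ be the diagram occupied by $1,\dots,k$. Put
$c_k(\Uc)=j-i$ if $k$ lies in row $i$ and column $j$. Let $\Ec_\Uc$ be the
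projection of $V^{\ot m}$ onto the summand with the chain
$\mu^{(0)},\dots,\mu^{(m)}$. In type $D$ with $\mu_n>0$ we add the projection for
the chain $\bar\mu^{(0)},\dots,\bar\mu^{(m)}$, where the bar changes the sign of the
last coordinate. The image of $\Ec_\Uc$ is then $M_\mu=V_\mu\oplus V_{\bar\mu}$; in
all other cases it is $M_\mu=V_\mu$. The $\Ec_\Uc$ come from primitive idempotents
of the Hecke or Birman--Murakami--Wenzl algebra \cite{lr}. By \eqref{yeig},
\begin{equation}\label{jeig}
J_k\Ec_\Uc=q^{\ka+2c_k(\Uc)}\Ec_\Uc .
\end{equation}

\section{The $q$-immanants and their Harish-Chandra images}\label{sec:main}

Let $z$ and $w$ be formal variables. \emph{In types $B$, $C$ and $D$ we always set
$w=z$.} Put
\[
f(y)=\frac{y+z}{1+wy},
\]
so that in these three types $f(y)f(y^{-1})=1$ and $f(1)=1$. For an idempotent
$\Ec\in\End_{\U_q(\g)}V^{\ot m}$ define
\begin{equation}\label{def}
\SSb_\Ec(z,w)=\tr_q\,f(Y_1)\dots f(Y_m)\,\Ec\ \in\ \U_q(\g)[[z,w]].
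\end{equation}

We begin by diagonalizing the product in \eqref{def}. Define invertible series
$G(t)\in\CC[[z,w]]$ for $t\in\frac12\ZZ$ by
\[
G(0)=G(\tfrac12)=1,\qquad G(t+1)=f(q^{2t+1})\,G(t),
\]
and set $F(l)=G(l_1)\dots G(l_n)$.

\begin{prop}\label{prop:diag}
The function $F$ is $W$-invariant. The product $f(Y_1)\dots f(Y_m)$ acts on the
$V_\nu$-isotypic component of $V_\la\ot V^{\ot m}$ as the scalar
$F(\nu+\rho)/F(\la+\rho)$.
\end{prop}

\begin{proof}
Clearly $F$ is symmetric. In types $B$, $C$ and $D$ we have
\[
\frac{G(-t-1)}{G(-t)}=f(q^{-2t-1})^{-1}=f(q^{2t+1})=\frac{G(t+1)}{G(t)},
\]
and $G(-\frac12)=G(\frac12)$ because $f(1)=1$. So $G$ is even, and the first claim
follows.

Take one step of a chain and write $l=\nu^{(k-1)}+\rho$ and $l'=\nu^{(k)}+\rho$.
By \eqref{yeig}, $Y_k$ acts as $q^{(l',l')-(l,l)}$. This equals $q^{2l_i+1}$,
$q^{-2l_i+1}$ or $1$, according as $l'-l$ is $\ve_i$, $-\ve_i$ or $0$. The last two
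cases do not occur in type $A$. The corresponding values of $f(Y_k)$ are
\[
\frac{G(l_i+1)}{G(l_i)},\qquad
f(q^{2l_i-1})^{-1}=\frac{G(l_i-1)}{G(l_i)},\qquad 1 .
\]
Each of them equals $F(l')/F(l)$, and the product over $k$ telescopes.
\end{proof}

To describe the eigenvalues, define $(u)_r$ for all $r\in\ZZ$ by
\[
(u)_r=\prod_{j=1}^r(1+q^{1-2j}u),\qquad
(u)_{-r}=\prod_{j=1}^r(1+q^{2j-1}u)^{-1}\qquad(r\geqslant0).
\]
The \emph{factorial powers} of a variable $x$ are
\begin{equation}\label{phi}
\Phi_k(x)=q^{k^2}x^k\,(zx^{-1})_{h+k}\,(wx)_{h-k},\qquad k\in h+\ZZ .
\end{equation}
For $\eta\in\rho+\ZZ^n$ put
\begin{equation}\label{alt}
\Phi_\eta=\Phi_{\eta_1}(x_1)\dots\Phi_{\eta_n}(x_n),\qquad
\Ac_\eta=\sum_{\si\in W}\sgn\si\cdot\Phi_{\si\eta}.
\end{equation}
For instance, $\Ac_\eta=\det[\Phi_{\eta_j}(x_i)]$ in type $A$, and
$\Ac_\eta=\det[\Phi_{\eta_j}(x_i)-\Phi_{-\eta_j}(x_i)]$ in types $B$ and $C$.

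\begin{thm}\label{thm:main}
Let $\g$ be of any classical type, and let the image of $\Ec$ be isomorphic to
$V_\mu$.
\begin{enumerate}
\item The series $\SSb_\Ec(z,w)$ has central coefficients in $\U_q(\g)$.
\item It is determined by $\mu$, and so is independent of both $m$ and $\Ec$.
\item Its Harish-Chandra image is $\Ac_{\mu+\rho}/\Ac_\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Each coefficient of $f(Y_1)\dots f(Y_m)\Ec$ acts in $V_\la\ot V^{\ot m}$ as an
intertwiner. By (c) its partial $q$-trace is a scalar on $V_\la$, and Part~1 follows
from (a).

Let $N_{\la\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\la\ot V_\mu$. Take the
$q$-trace over $V_\la$ as well. By Proposition~\ref{prop:diag}, the eigenvalue of
$\SSb_\Ec(z,w)$ in $V_\la$ is
\begin{equation}\label{eig}
\sum_\nu N_{\la\mu}^\nu\,\frac{\dim_qV_\nu}{\dim_qV_\la}\,
\frac{F(\nu+\rho)}{F(\la+\rho)}
=\sum_\nu N_{\la\mu}^\nu\,\frac{\varphi(\nu+\rho)}{\varphi(\la+\rho)},
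\qquad \varphi(l)=\Delta(q^{2l})F(l).
\end{equation}
This involves neither $m$ nor $\Ec$, which proves Part~2.

For Part~3, start with the identity
\[
\sum_\beta\sum_{\si\in W}m_\mu(\beta)\sgn\si\cdot x^{\si(\la+\rho+\beta)}
=\sum_\nu N_{\la\mu}^\nu\sum_{\si\in W}\sgn\si\cdot x^{\si(\nu+\rho)},
\]
both sides of which equal $\chi_\mu\chi_\la\Delta$. Apply the linear map
$x^l\mapsto\varphi(l)$. Since $\varphi(\si l)=\sgn\si\cdot\varphi(l)$, we find that
\eqref{eig} equals
\begin{equation}\label{wsum}
\sum_\beta m_\mu(\beta)\,\frac{\varphi(\la+\rho+\beta)}{\varphi(\la+\rho)}.
\end{equation}
Introduce commuting invertible operators $A_1,\dots,A_n$ on
$\CC[x_1^{\pm1/2},\dots,x_n^{\pm1/2}][[z,w]]$ by
\[
(A_ig)(x)=f(qx_i)\,g(x_1,\dots,q^2x_i,\dots,x_n).
\]
The recursion for $G$ gives
\[
(A^\beta g)(q^{2l})=\frac{F(l+\beta)}{F(l)}\,g(q^{2(l+\beta)}),\qquad\beta\in\ZZ^n.
\]
All weights of $V_\mu\subset V^{\ot m}$ lie in $\ZZ^n$. Thus \eqref{wsum} says that
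the Harish-Chandra image is
\begin{equation}\label{rod}
\Delta^{-1}\,\chi_\mu(A_1,\dots,A_n)\,\Delta .
\end{equation}
We evaluate it by means of two lemmas.

\begin{lem}\label{lem:shift}
We have $A^\beta\Phi_\eta=\Phi_{\eta+\beta}$ for all $\beta\in\ZZ^n$.
\end{lem}

\begin{proof}
It suffices to check that $f(qx)\Phi_k(q^2x)=\Phi_{k+1}(x)$. The left hand side is
\[
qx\,\frac{1+q^{-1}zx^{-1}}{1+qwx}\cdot
q^{k^2+2k}x^k\,(q^{-2}zx^{-1})_{h+k}\,(q^2wx)_{h-k}.
\]
Now use the relation $(u)_{r+1}=(1+q^{-1}u)(q^{-2}u)_r$, valid for all $r\in\ZZ$,
once with $u=zx^{-1}$ and once with $u=q^2wx$.
\end{proof}

The second lemma is a determinant evaluation of the kind collected in
\cite[Sec.~2]{k}.

\begin{lem}\label{lem:den}
We have $\Ac_\rho=b(z,w)\,\Delta$, where $b(z,w)$ is a polynomial which does not
depend on $x$ and satisfies $b(0,0)=q^{(\rho,\rho)}$.
\end{lem}

\begin{proof}
If $w=z$, then $\Phi_k(x^{-1})=\Phi_{-k}(x)$. So in all types $\Ac_\rho$ is
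skew-invariant under the action of $W$ on the variables. Every coordinate $k$ of
$\si\rho$ satisfies $|k|\leqslant h$. For such $k$, the function $\Phi_k(x)$ is a
combination of $x^{-h},x^{-h+1},\dots,x^h$ with coefficients polynomial in $z$ and
$w$. Hence $\Ac_\rho$ is a combination of the alternants
$\sum_\si\sgn\si\cdot x^{\si\eta}$, where $\eta\in\rho+\ZZ^n$ is strictly dominant
and all $|\eta_i|\leqslant h$. These conditions read
\begin{align*}
&h\geqslant\eta_1>\dots>\eta_n\geqslant-h&&\text{in type $A$},\\
&h\geqslant\eta_1>\dots>\eta_n>0&&\text{in types $B$ and $C$},\\
&h\geqslant\eta_1>\dots>\eta_{n-1}>|\eta_n|&&\text{in type $D$}.
\end{align*}
In each case $\eta=\rho$ is the only solution. The value $b(0,0)$ is read off from
\eqref{phi}.
\end{proof}

By Lemma~\ref{lem:shift}, the linear map $x^\eta\mapsto\Phi_\eta$ turns
multiplication by $x^\beta$ into the operator $A^\beta$. Applying it to the
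expression for $\chi_\mu\Delta$ in \eqref{weyl}, we get
\[
\chi_\mu(A_1,\dots,A_n)\,\Ac_\rho=\Ac_{\mu+\rho}.
\]
By Lemma~\ref{lem:den}, $\Delta$ may be replaced by $\Ac_\rho$ in both places in
\eqref{rod}. This proves Part~3.
\end{proof}

We may now write $\SSb_\mu(z,w)$ for \eqref{def}. Let $Q(w)$ be the central element
with the Harish-Chandra image $\prod_i(1+wx_i)$ in type $A$, and
$\prod_i(1+wx_i)(1+wx_i^{-1})$ in the other types.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item We have $\SSb_\mu(0,0)=q^{C(\mu)}\,\tr_q\,L_{\ol1}\dots L_{\ol m}\,\Ec$. The
last trace is the Drinfeld--Reshetikhin element, with the image $\chi_\mu(x)$.
\item In type $A$, the series $q^{-C(\mu)}\,\SSb_\mu(q^nz,0)$ equals \eqref{jlm}.
Its image is the factorial Schur polynomial
\begin{equation}\label{fs}
s_\mu(x\,|\,a)=\frac{\det\big[(x_i\,|\,a)^{\mu_j+n-j}\big]}{\prod_{i<j}(x_i-x_j)},
\qquad (x\,|\,a)^k=(x+a_1)\dots(x+a_k),
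\end{equation}
with $a_j=zq^{n+1-2j}$.
\item The product $b(z,w)\,Q(qw)\,Q(q^3w)\dots Q(q^{2\mu_1-1}w)\,\SSb_\mu(z,w)$ is a
polynomial in $z$ and $w$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $Y_1\dots Y_m=L_{\ol1}\dots L_{\ol m}J_1\dots J_m$, and
$J_1\dots J_m\Ec=q^{C(\mu)}\Ec$ by \eqref{yeig}. At $z=w=0$ the ratio
$\Ac_{\mu+\rho}/\Ac_\rho$ equals $q^{C(\mu)}\chi_\mu$. This gives Part~1.

For Part~2, write $Y_k+q^nz=L_{\ol k}J_k+q^nz$ and move $J_k$ to the right past the
later factors. It then acts on $\Ec_\Uc$ by \eqref{jeig} with $\ka=n$, and we arrive
at $q^{C(\mu)}$ times \eqref{jlm}. For the parameters $(q^nz,0)$ we have
$\Phi_k(x)=q^{k^2}x^{-h}(x\,|\,a)^{h+k}$, which yields \eqref{fs}.

For Part~3, note that only $\Phi_k$ with $|k|\leqslant h+\mu_1$ occur in
$\Ac_{\mu+\rho}$, and that $k\geqslant-h$ in type $A$. The stated factors $Q$ clear
their denominators. It remains to apply Lemma~\ref{lem:den}.
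\end{proof}

The variables of \cite{jlm} are $q^{2\ell_i}=q^{1-n}x_i$. In view of the
normalization of the $q$-trace, Part~2 is exactly \cite[Thm~3.2]{jlm}.

\section{Interpolation elements}\label{sec:int}

In this section $\g$ is of type $B$, $C$ or $D$. We construct central elements
which annihilate $V_\la$ whenever the diagram $\la$ does not contain a given diagram
$\mu$. We then compare them with traces of the form \eqref{jlm}.

\subsection{A trace formula}

Put $e=\rho_n$ and
\[
X_i=x_i+x_i^{-1},\qquad a_j=-q^{2(e+j-1)}-q^{-2(e+j-1)},\qquad
t_\mu=s_\mu(X_1,\dots,X_n\,|\,a),
\]
with $s_\mu$ as in \eqref{fs}. The $t_\mu$ form a basis of the symmetric polynomials
in the $X_i$. They are a special case of the $BC$-type interpolation polynomials of
\cite{o:bc}. For a symmetric polynomial $g$ and a diagram $\la$, write $g(\la)$ for
the value at $x=q^{2(\la+\rho)}$, that is, at $X_i=-a_{\la_i+n-i+1}$. The $a_j$ are
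distinct, so the vanishing theorem for factorial Schur polynomials
(\cite{o:qi}, \cite[Thm~2.1]{ms}) gives
\begin{equation}\label{van}
t_\mu(\la)=0\quad\text{unless}\quad\mu\subset\la,\qquad\qquad t_\mu(\mu)\ne0.
\end{equation}

Set $\ga=t_{(1)}=\sum_i(X_i+a_i)$. The relation
$(X+a_{k+1})(X\,|\,a)^k=(X\,|\,a)^{k+1}$ implies
\begin{equation}\label{pieri}
\big(\ga-\ga(\nu)\big)\,t_\nu=\sum_{\nu\to\mu}t_\mu ,
\end{equation}
where $\nu\to\mu$ means that $\mu$ is obtained by adding a box to $\nu$. For a
standard tableau $\Uc$ put
\[
\ga_k(\Uc)=\ga(\mu^{(k)})=(q-q^{-1})^2\sum_{i=1}^k\,[\ka+2c_i(\Uc)].
\]
By \eqref{jeig}, this is the eigenvalue of
$(q-q^{-1})\sum_{i\leqslant k}(J_i-J_i^{-1})$ on $\Ec_\Uc$. We assume that
\begin{equation}\label{gen}
\ga(\nu)\ne\ga(\mu)\qquad\text{whenever}\quad\nu\subsetneq\mu .
\end{equation}
All the integers $\ka+2c_i(\Uc)$ are positive, so \eqref{gen} holds if $q$ is
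positive real or transcendental. For $\mu\vdash m$ define
\begin{equation}\label{tdef}
\TT_\mu(z)=t_\mu(\mu)\sum_{\sh(\Uc)=\mu}\ \sum_{k=0}^m
\frac{z^{m-k}\ \tr_q\,L_{\ol1}\dots L_{\ol k}\,\Ec_\Uc}
{\prod_{j\ne k}\big(\ga_k(\Uc)-\ga_j(\Uc)\big)},
\end{equation}
where $\Uc$ runs over standard tableaux and $j$ over $0,\dots,m$.

Let $P_k$ be the monic polynomial of degree $k$ in $X=x+x^{-1}$ given by
$P_k=(x^{k+e}-x^{-k-e})/(x^e-x^{-e})$ in types $B$ and $C$. In type $D$ take $P_0=1$
and $P_k=x^k+x^{-k}$ for $k\geqslant1$. Define coefficients $b_{kj}$ and polynomials
$P_k(X;z)$ by
\[
(X\,|\,a)^k=\sum_{j=0}^kb_{kj}P_j(X),\qquad
P_k(X;z)=\sum_{j=0}^kz^{k-j}\,b_{kj}P_j(X).
\]
Finally, let ${\rm Z}^\circ$ be the algebra of central elements whose images are
symmetric polynomials in the $X_i$. By the quantum Harish-Chandra theorem (see
\cite{b}), it is the whole center in type $C$. In types $B$ and $D$ it generates the
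center together with the Drinfeld--Reshetikhin elements of the spinor modules.

\begin{thm}\label{thm:int}
\begin{enumerate}
\item The coefficients of $\TT_\mu(z)$ are central, and its Harish-Chandra image is
\begin{equation}\label{timage}
\frac{\det\big[P_{\mu_j+n-j}(X_i;z)\big]}{\prod_{i<j}(X_i-X_j)}.
\end{equation}
\item For each $z\in\CC$ the elements $\TT_\mu(z)$ form a basis of ${\rm Z}^\circ$.
\item The image of $\TT_\mu(0)$ is the character of $M_\mu$, and the image of
$\TT_\mu(1)$ is $t_\mu$. In particular, $\TT_\mu(1)$ annihilates $M_\la$ unless
$\mu\subset\la$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\psi_\la$ be the character of $M_\la$ and let $d_\la=\dim_qM_\la$. The Weyl
formula can be written as
\[
\psi_\la=\frac{\det\big[P_{\la_j+n-j}(X_i)\big]}{\prod_{i<j}(X_i-X_j)}.
\]
Expanding the columns in the polynomials $(X\,|\,a)^k$, we get
\begin{equation}\label{tri}
\psi_\la\in t_\la+\sum_{\nu\subsetneq\la}\CC\,t_\nu .
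\end{equation}
By \eqref{weyl} and (c), the ratio $\chi_\nu(q^{2(\la+\rho)})/\dim_qV_\nu$ is
symmetric in $\la$ and $\nu$. In type $D$ it is also unchanged when both weights are
barred. After averaging over $\nu$ and $\bar\nu$ in that type, we obtain
\begin{equation}\label{dual}
\psi_\nu(\la)/d_\nu=\psi_\la(\nu)/d_\la .
\end{equation}

Let $\nu=\mu^{(k)}$. By (c) and Schur's lemma, the $q$-trace of $\Ec_\Uc$ over the
last $m-k$ copies of $V$ is $d_\mu/d_\nu$ times the idempotent of the subtableau
with the entries $1,\dots,k$. Part~1 of Corollary~\ref{cor:main} now shows that
$\tr_q\,L_{\ol1}\dots L_{\ol k}\,\Ec_\Uc$ is central, with the image
\begin{equation}\label{part}
d_\mu\,\psi_\nu/d_\nu .
\end{equation}

The next lemma is the interpolation formula which underlies the sums over chains
in \cite{ms}. We include a proof.

\begin{lem}\label{lem:newton}
The coefficient of $t_\mu$ in a symmetric polynomial $g$ equals
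\[
\Lambda_\mu(g)=\sum_{\sh(\Uc)=\mu}\ \sum_{k=0}^m
\frac{g(\mu^{(k)})}{\prod_{j\ne k}\big(\ga_k(\Uc)-\ga_j(\Uc)\big)}.
\]
\end{lem}

\begin{proof}
Denote the coefficient by $\Lambda'_\mu(g)$. By \eqref{van}, the evaluations at the
diagrams $\nu\subset\mu$ are linearly independent, and $\Lambda'_\mu$ is a linear
combination of them. The lemma holds for $\mu=\varnothing$, so let
$\mu\ne\varnothing$. Cancelling the factor with $j=m$ gives
\[
\Lambda_\mu\big((\ga-\ga(\mu))\,g\big)=\sum_{\nu\to\mu}\Lambda_\nu(g),
\]
summed over $\nu$. By \eqref{pieri}, $\Lambda'$ obeys the same relation. By
induction on $m$, the difference $\Lambda_\mu-\Lambda'_\mu$ therefore vanishes on
all multiples of $\ga-\ga(\mu)$. By \eqref{gen}, it is proportional to the
evaluation at $\mu$. It also vanishes at $g=1$, since divided differences of
positive order annihilate constants. Hence it is zero.
\end{proof}

Let $\tau$ be the image of $\TT_\mu(1)$. By \eqref{part} and \eqref{tri}, it is a
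combination of the $t_\nu$ with $\nu\subset\mu$. By \eqref{part} and \eqref{dual},
\[
\tau(\la)=t_\mu(\mu)\,\frac{d_\mu}{d_\la}\,\Lambda_\mu(\psi_\la).
\]
Lemma~\ref{lem:newton} and \eqref{tri} show that this is $0$ for
$\la\subsetneq\mu$, and $t_\mu(\mu)$ for $\la=\mu$. So $\tau=t_\mu$ by \eqref{van}.

Now expand both \eqref{timage} and the image of $\TT_\mu(z)$ in the basis
$\psi_\nu$. In each expansion the coefficient of $\psi_\nu$ is a constant times
$z^{m-|\nu|}$. The two expansions agree at $z=1$, and hence for all $z$. This proves
Parts~1 and~3. Part~2 follows because \eqref{timage} equals $\psi_\mu$ plus a
combination of the $\psi_\nu$ with $\nu\subsetneq\mu$.
\end{proof}

The $b_{kj}$ are Laurent polynomials in $q$. So the denominators in \eqref{tdef}
cancel when $\TT_\mu(z)$ is expanded in the Drinfeld--Reshetikhin elements, and this
expansion defines $\TT_\mu(z)$ without the assumption \eqref{gen}. Note also that
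\[
X_i+a_j=(q-q^{-1})^2\big([l_i]^2-[e+j-1]^2\big)\qquad\text{at}\quad x=q^{2l}.
\]
Hence, as $q\to1$, the eigenvalues of $(q-q^{-1})^{-2m}\,\TT_\mu(1)$ tend to those
of the Okounkov--Olshanski element associated with $\mu$ in \cite{oo}.

\subsection{Products of linear factors}

\begin{prop}\label{prop:nogo}
Let $n\geqslant2$ and let $q$ be transcendental. There is no standard tableau $\Uc$,
of any size $m$, and no choice of $z_1,\dots,z_m\in\CC$ for which
\begin{equation}\label{lin}
\tr_q\,(L_{\ol1}+z_1)\dots(L_{\ol m}+z_m)\,\Ec_\Uc
\end{equation}
is proportional to $\TT_{(2,1)}(1)$.
\end{prop}

\begin{proof}
By the commutation relations of Section~\ref{sec:nd}, a product of $k$ matrices
$L_{\ol i}$ with increasing indices equals $BL_{\ol1}\dots L_{\ol k}B^{-1}$ for some
product $B$ of the $\cR_i$. Its contribution to \eqref{lin} is a multiple of
\begin{equation}\label{conj}
\tr_q\,L_{\ol1}\dots L_{\ol k}\,B^{-1}\Ec_\Uc B .
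\end{equation}
The $q$-trace of $B^{-1}\Ec_\Uc B$ over the last $m-k$ copies is an intertwiner of
$V^{\ot k}$, and hence a linear combination of primitive idempotents. So the image
of \eqref{conj} is a combination of characters of summands of $V^{\ot k}$. The image
of \eqref{lin} is therefore $\psi_{\sh(\Uc)}$ plus characters from lower tensor
powers. Proportionality to $\TT_{(2,1)}(1)$ forces $\Uc$ to have the shape
$\mu=(2,1)$, and forces the two elements to be equal.

Write their common image as $d_\mu\sum_\nu\om_\nu\psi_\nu/d_\nu$, with $\om_\mu=1$.
Suppose first that $2$ lies in the first row of $\Uc$, and let $\Uc'$ be the other
standard tableau. For $L_{\ol1}L_{\ol3}$ we have $B=\cR_2$, and for
$L_{\ol2}L_{\ol3}$ we have $B=\cR_1\cR_2$. In both cases
$B^{-1}\Ec_\Uc B=\cR_2^{-1}\Ec_\Uc\cR_2$. The seminormal form \cite{lr} gives
\[
\Ec_\Uc\cR_2^{\pm1}\Ec_\Uc=\frac{q^{\pm d}}{[d]}\,\Ec_\Uc,
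\qquad d=c_3(\Uc)-c_2(\Uc).
\]
Thus the diagonal part of the idempotent $\cR_2^{-1}\Ec_\Uc\cR_2$ is
$\theta\,\Ec_\Uc+(1-\theta)\,\Ec_{\Uc'}$ with $\theta=[2]^{-2}$. Its off-diagonal
part has zero $q$-trace over the third copy, because $M_{(2)}$ and $M_{(1,1)}$ have
no common summand. With $s=z_1+z_2$, formula \eqref{part} gives
\[
\om_{(2)}=z_3+\theta s,\qquad\om_{(1,1)}=(1-\theta)s,\qquad
\om_{(1)}=z_1z_2+z_3s,\qquad\om_\varnothing=z_1z_2z_3 .
\]
The first two equations determine $s$ and $z_3$, and the last two imply
\begin{equation}\label{obs}
\om_\varnothing=z_3\,(\om_{(1)}-z_3s).
\end{equation}

By \eqref{tdef}, the $\om_\nu$ are rational functions of $q$ over $\mathbb Q$. As
$q$ is transcendental, \eqref{obs} is an identity of rational functions, and we may
let $q\to1$. The values of $(q-q^{-1})^{-2}\ga$ at
$\varnothing,(1),(2),(1,1),(2,1)$ tend to $0,\ka,2\ka+2,2\ka-2,3\ka$, where
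$\ka\geqslant3$. In the limit,
\[
\om_{(2)}=-\frac{3\ka}{2(\ka+1)},\qquad\om_{(1,1)}=-\frac{3\ka}{2(\ka-1)},\qquad
\om_{(1)}=3,\qquad\om_\varnothing=-\frac{\ka^2-4}{\ka^2-1}.
\]
Since $\theta\to1/4$, we find $s=-2\ka/(\ka-1)$ and $z_3=-\ka(\ka-2)/(\ka^2-1)$.
Then \eqref{obs} reduces to
\[
\ka^3(\ka-2)=(\ka-1)^3(\ka+1),
\]
that is, to $2\ka=1$, which is false. For the other tableau the roles of
$\om_{(2)}$ and $\om_{(1,1)}$ are exchanged. This amounts to replacing $\ka$ by
$-\ka$ and leads to $2\ka=-1$, which is also false.
\end{proof}

\section{Central elements for $\oa_N$ and $\spa_N$}

The argument of Section~\ref{sec:main} applies to $\U(\g)$ as well. Let $\g$ be of
type $B$, $C$ or $D$, and let $V_\la$ now denote the irreducible $\g$-modules. Let
$\Omega\in\g\ot\g$ be the invariant tensor whose product in $\U(\g)$ acts on $V_\la$
by $C(\la)$. In $\U(\g)\ot\End V^{\ot m}$, with the first factor labelled by $0$,
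put
\[
y_k=\frac\ka2+\Omega_{0k}+\Omega_{1k}+\dots+\Omega_{k-1,k}.
\]
For $r\in\ZZ$ let $\langle t\rangle_r$ be the rational function
$\Gamma(t+r+\frac12)/\Gamma(t+\frac12)$. Define $\Ac_\eta(l_1,\dots,l_n)$ by
\eqref{alt}, with the factorial powers
\[
\Phi_k(t)=\langle u+t\rangle_{h+k}\,\langle u-t\rangle_{h-k}.
\]
For $m=1$ the series in the next theorem is a generating function of the Gelfand
invariants, whose eigenvalues were found by Perelomov and Popov; see
\cite[Sec.~4]{drv:t}.

\begin{thm}
Let $\Ec\in\End_\g V^{\ot m}$ be an idempotent with image isomorphic to $V_\mu$. The
series
\[
\tr\ \frac{u+y_1}{u-y_1}\cdots\frac{u+y_m}{u-y_m}\,\Ec\ \in\ \U(\g)[[u^{-1}]]
\]
has central coefficients and depends only on $\mu$. Its eigenvalue in $V_\la$ is
$\Ac_{\mu+\rho}(l)/\Ac_\rho(l)$ with $l=\la+\rho$.
\end{thm}

\begin{proof}
On a chain, $y_k$ acts by $\frac12\big(C(\nu^{(k)})-C(\nu^{(k-1)})\big)$. Take
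\[
f(y)=\frac{u+y}{u-y},\qquad G(t+1)=f(t+\tfrac12)\,G(t),\qquad
\Delta(l)=\prod_{\alpha>0}(\alpha,l),
\]
and $(A_ig)(l)=f(l_i+\frac12)\,g(l+\ve_i)$. With ordinary traces and dimensions, the
proofs of Proposition~\ref{prop:diag} and formula \eqref{rod} are unchanged.
Lemma~\ref{lem:shift} follows from
$\langle t\rangle_{r+1}=(t+\frac12)\langle t+1\rangle_r$.

It remains to show that $\Ac_\rho/\Delta$ is a nonzero element of $\CC[u]$. The
polynomial $\Ac_\rho$ is skew-invariant and has degree at most $2h$ in each $l_i$.
The degree of $\Delta$ in $l_i$ is $2h$ in types $B$ and $D$, and $2h-1$ in type
$C$. In type $C$ the quotient is even in each $l_i$. So in all cases it does not
depend on $l$.

Now let $|k|,|k'|\leqslant h$. At $t=-u-h-k-\frac12$ the polynomial $\Phi_{k'}(t)$
vanishes for $k'>k$ and is nonzero for $k'=k$. These polynomials are therefore
linearly independent over $\CC(u)$. The same then holds for the products
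$\Phi_{\si\rho}$ with $\si\in W$, and so $\Ac_\rho\ne0$.
\end{proof}

\end{document}
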